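# A short proof of the Corsi–Gentile theorems on degenerate resonant motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsi and Gentile proved that a planar anisochronous system, forced quasi-periodically with a Bryuno frequency vector, has a resonant quasi-periodic solution near every odd-order zero, with the appropriate sign, of its first non-vanishing Melnikov function. In the Hamiltonian case they showed that such a solution always exists. We give a short, self-contained proof of both results. We construct one scalar function $\lambda$ and show that every zero of $\lambda$ with $\lambda'\ge0$ gives a solution. The proof consists of one Newton iteration, one differentiation and one contraction.

## 1. Introduction

### 1.1. The theorems

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\mathfrak B\subset\mathbb R$ be open, and consider

$$
\dot\beta=\omega_0(B)+\varepsilon F(\omega t,\beta,B),\qquad \dot B=\varepsilon G(\omega t,\beta,B), \tag{1}
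$$

where $\omega_0:\mathfrak B\to\mathbb R$ and $F,G:\mathbb T^{d+1}\times\mathfrak B\to\mathbb R$ are real analytic. Throughout we assume that $\omega_0(\bar B)=0$, that $\omega_0'(\bar B)\ne0$, and that $\omega\in\mathbb R^d$ satisfies the Bryuno condition

$$
\sum_{j\ge0}2^{-j}\log\frac1{\alpha_j}<\infty,\qquad \alpha_j=\min\{|\omega\cdot\nu|:\nu\in\mathbb Z^d,\ 0<|\nu|\le2^j\}.
$$

Here $|\nu|=\sum|\nu_i|$. We write $D=\omega\cdot\partial_\theta$, and $\langle\cdot\rangle$ for the mean over $\theta\in\mathbb T^d$. A *response solution* is a solution $z(\omega t)$ of (1) with $z:\mathbb T^d\to\mathbb R\times\mathfrak B$ real analytic.

For each $c\in\mathbb R$ there are unique formal series

$$
\beta=c+\sum_{k\ge1}\varepsilon^k\beta_k(\theta),\qquad B=\bar B+\sum_{k\ge1}\varepsilon^kB_k(\theta),\qquad \Gamma=\sum_{k\ge1}\varepsilon^k\Gamma_k(c)
$$

such that

$$
D\beta=\omega_0(B)+\varepsilon F,\qquad DB=\varepsilon G-\Gamma,\qquad \langle\beta\rangle=c. \tag{2}
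$$

Indeed, at order $k$ the second equation determines $\Gamma_k$ and $B_k-\langle B_k\rangle$, and the other two then determine $\langle B_k\rangle$ and $\beta_k$. The analytic periodic functions $\Gamma_k$ are the *Melnikov functions*, denoted by $\Gamma^{(k)}_{\mathbf 0}$ in [CG]. The first is $\Gamma_1(c)=\langle G(\cdot,c,\bar B)\rangle$.

**Theorem A** ([CG, Theorems 2.1 and 2.2]). *Suppose that $\Gamma_j\equiv0$ for $j<k$ and that $\bar\beta$ is a zero of $\Gamma_k$ of odd order $n$. Then, for all small $\varepsilon$ such that*

$$\varepsilon^k\,\omega_0'(\bar B)\,\partial_c^n\Gamma_k(\bar\beta)>0,$$

*system (1) has a response solution, and this solution tends uniformly to $(\bar\beta,\bar B)$ as $\varepsilon\to0$.*

**Theorem B** ([CG, Theorem 2.3 and §6]). *Suppose that (1) is Hamiltonian, that is, $F=\partial_Bf$ and $G=-\partial_\beta f$ with $f:\mathbb T^{d+1}\times\mathfrak B\to\mathbb R$ real analytic. Then (1) has a response solution for every small $\varepsilon$. It can be chosen to depend continuously on $\varepsilon$ on each of two intervals $[0,\varepsilon_0]$ and $[-\varepsilon_0,0]$.*

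*If the first non-vanishing $\Gamma_k$ has even index, the two families can be chosen to agree at $\varepsilon=0$. If all $\Gamma_k$ vanish identically, there is a response solution $(c,\bar B)+O(\varepsilon)$ for every $c$, analytic in $(c,\varepsilon)$.*

When the first index is odd, continuity at $\varepsilon=0$ is one-sided. The same is true of the solution in [CG, §6], which starts from a minimum of a primitive of $\Gamma_k$ for one sign of $\varepsilon$ and from a maximum for the other.

### 1.2. Previous work

The only proof I know of these theorems in this generality is that of Corsi and Gentile. It resums the perturbation series by a multiscale analysis of trees. The same method was used for the forced rotator [CG2] and for a class of non-convex Hamiltonians [CFG].

There are KAM proofs of related Hamiltonian results for Diophantine frequencies. Cheng [Ch] treats convex Hamiltonians, and Xu and You [XY] treat two classes of degenerate tori of hyperbolic type. The closest in method is the work of Plotnikov and Kuznetsov [PK] on Hamiltonians of saddle type. They add an affine counterterm to the force, construct a two-parameter family of weakly hyperbolic tori by a Nash–Moser theorem, and solve two coupled bifurcation equations variationally.

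Short proofs exist in other settings. Cheng, de la Llave and Wang [CLW] use a contraction near degenerate equilibria, under conditions on the forcing. Delshams and Ortega [DO] obtain a scalar bifurcation equation for forced one-dimensional maps with a frequency of constant type. None of these works contains Theorem A or B.

### 1.3. What is new

Put $x=\beta$ and $y=\omega_0'(\bar B)(B-\bar B)$. This preserves the form of (1) and multiplies each $\Gamma_k$, and the Hamiltonian if there is one, by $\omega_0'(\bar B)$. So from now on we assume

$$\bar B=0,\qquad\omega_0'(0)=1.$$

We write $z=(x,y)$ and denote the vector field by $X=(\omega_0(y)+\varepsilon F,\ \varepsilon G)$. Response solutions are the solutions of $Dz=X(\theta,z)$. On functions of $(c,\varepsilon)$, a prime means $\partial_c$.

The new result is the following reduction to one scalar function. It needs no assumption on the Melnikov functions.

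**Theorem C.** *For each integer $r\ge2$ there is a $C^r$ function $\lambda(c,\varepsilon)$, defined for $c\in\mathbb R$ and small $\varepsilon$ and $2\pi$-periodic in $c$, with these properties.*

**(a)** *Each point $(c,\varepsilon)$ of $\mathcal S=\{\lambda=0,\ \lambda'\ge0\}$ gives a response solution $z=(c,0)+O(\varepsilon)$, which depends continuously on the point.*

**(b)** *If $k<r$ and $\Gamma_j\equiv0$ for $j<k$, then $\lambda=\varepsilon^k\Gamma_k(c)+O(\varepsilon^{k+1})$, uniformly in $c$.*

**(c)** *In the Hamiltonian case $\lambda$ is real analytic, (b) holds for every $k$, and $\int_0^{2\pi}\lambda J\,dc=0$ for a continuous weight $J=1+O(\varepsilon)$. If moreover $\lambda\equiv0$, the solution in (a) is analytic in $(c,\varepsilon)$.*

The idea is visible in the autonomous equation $\ddot x=g(x)$. Subtracting the tangent line $g(c)+g'(c)(x-c)$ from the force turns any point $c$ into an equilibrium with a zero eigenvalue. For (1) we do three things.

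1. We subtract a line $\lambda+\mu(x-m)$ so as to create a quasi-periodic solution with a zero Floquet exponent. The other exponent is then real, so there are no small divisors worse than $\omega\cdot\nu$.
2. We choose the centre $m$ so that $\lambda'=\mu m'$ holds exactly, with $m'>0$.
3. Where $\lambda=0$ and $\mu\ge0$, we remove the remaining counterterm by a contraction whose estimates are uniform as $\mu\downarrow0$.

Thus we never have to solve a second bifurcation equation $\mu=0$, and the degeneracy plays no role in the small divisor problem. The two proofs compare as follows.

| In [CG] | Here |
|---|---|
| Trees, counting of scales, resummation (§§3–4) | One Newton iteration (§3) |
| Diagrammatic identity for self-energies (Appendix A) | One differentiation (§4.2) |
| Cut-off propagators and their removal (§5) | One contraction (§4.3) |
| A second expansion, with cancellations, when all $\Gamma_k$ vanish (§6, Appendices B and C) | Analyticity of $\lambda$ (§4.5) |

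Step 1 uses known ideas: Moser's modifying terms [Mo], the Rüssmann–Herman elimination of parameters (see [Ma]), simultaneous correction of a torus and its Floquet frame (see [HL]), and Fourier truncation in the manner of Rüssmann (see [Pö]). The affine counterterm and the action functional appear in [PK]. The identity in step 2 is the counterpart of the one in [CG, Appendix A].

No result of these papers is used below. Apart from basic analysis we need only Puiseux's theorem, and only for the continuity in Theorem B.

## 2. Theorem C implies Theorems A and B

We use one observation:

$(*)$ If $c_-<c_+$ and $\lambda(c_-,\varepsilon)<0<\lambda(c_+,\varepsilon)$, then the first zero $c$ of $\lambda(\cdot,\varepsilon)$ in $[c_-,c_+]$ has $(c,\varepsilon)\in\mathcal S$.

**Proof of Theorem A.** Take $r=k+1$ and $c_\pm=\bar\beta\pm C_1|\varepsilon|^{1/n}$, with $C_1$ a large constant. By (b) and the sign hypothesis, $(*)$ applies for small $\varepsilon$. Then (a) gives a response solution $(\bar\beta,0)+O(|\varepsilon|^{1/n})$. ∎

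**Proof of Theorem B.** If all $\Gamma_k$ vanish, then $\lambda\equiv0$ by (b) and analyticity, and (a) and (c) give the result.

Otherwise let $\Gamma_k$ be the first that does not vanish identically. Dividing $\int\lambda J\,dc=0$ by $\varepsilon^k$ and letting $\varepsilon\to0$ gives $\int_0^{2\pi}\Gamma_k\,dc=0$. So the periodic analytic function $\Gamma_k$ changes sign in both directions. Hence, for each sign of $\varepsilon$, some $\bar\beta$ satisfies the hypothesis of Theorem A. If $k$ is even, the same $\bar\beta$ serves for both signs. This proves existence.

For continuity take $\varepsilon>0$; the other sign is identical. Puiseux's theorem (see [BK]) says that the real zeros with $\varepsilon>0$ of a real analytic function $\lambda\not\equiv0$ near $(\bar\beta,0)$ form finitely many arcs $c=c_i(\varepsilon^{1/l})$. Here $l$ is a positive integer, each $c_i$ is real analytic at $0$, and $c_i(0)=\bar\beta$.

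Along each arc $\lambda'$ is analytic in $\varepsilon^{1/l}$, so for small $\varepsilon>0$ it is identically zero or has a constant sign. By the proof of Theorem A, the set $\mathcal S\cap\{\varepsilon>0\}$ accumulates at $(\bar\beta,0)$. Hence one of the arcs lies in $\mathcal S$ for small $\varepsilon$. So does its endpoint, because $\lambda(\cdot,0)\equiv0$. Now apply (a). ∎

## 3. The Newton iteration

### 3.1. Notation and statement

For $t\ge0$ let $W_t$ be the space of scalar, vector or matrix functions $g=\sum g_\nu e^{i\nu\cdot\theta}$ with

$$\|g\|_t=\sum_\nu|g_\nu|e^{t|\nu|}<\infty.$$

We use the maximum norm on vectors and the operator norm on matrices, so that $\|gh\|_t\le\|g\|_t\|h\|_t$.

Fix $s>0$ and $0<\rho\le\frac12$ such that $X$ is holomorphic and bounded for $|\operatorname{Im}\theta_i|<3s$, $|\operatorname{Im}x|<4\rho$, $|y|<4\rho$ and $|\varepsilon|<1$. Let $z_0=(x_0,y_0)$ with $|\operatorname{Im}x_0|,|y_0|<\rho$. By Cauchy's estimates, the Taylor coefficients of degree $j$ of $X$ at $z=z_0$ have $W_{2s}$-norm at most $C(3\rho)^{-j}$.

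Hence, for $0\le t\le2s$, the substitution $u\mapsto X(u):=X(\cdot,u(\cdot))$ is holomorphic and uniformly bounded from the ball $\|u-z_0\|_t<2\rho$ to $W_t$. The same holds for the derivatives $X_z$, $X_{zz}$ and $X_{zzz}$. So Taylor's formula can be used in these norms.

Since $2^{-j}\log(1/\alpha_j)\to0$, we have

$$
\sup_{\nu\ne0}|\omega\cdot\nu|^{-4}e^{-\sigma|\nu|}<\infty\qquad\text{for every }\sigma>0. \tag{3}
$$

For $|a|,|b-1|,|\tau|<\rho$ put

$$
A=\begin{pmatrix}a&b\\ qa&qb\end{pmatrix},\qquad q=\frac{\tau-a}{b}.
$$

The eigenvalues of $A$ are $0,\tau$. Those of $\operatorname{ad}_A:V\mapsto AV-VA$ are $0,0,\pm\tau$. For real $\xi\ne0$ with $|\operatorname{Im}\tau|\le|\xi|/2$, Cramer's rule therefore gives

$$
|(i\xi-A)^{-1}|+|(i\xi-\operatorname{ad}_A)^{-1}|\le C(1+\xi^{-4}). \tag{4}
$$

Let $\mathcal P$ be the set of complex parameters $p=(x_0,y_0,a,b,\tau,\varepsilon)$ with $|\operatorname{Im}x_0|,|y_0|,|a|,|b-1|,|\tau|<\rho$ and $|\varepsilon|<\varepsilon_0$. Let $X^0$ denote $X$ at $\varepsilon=0$.

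**Proposition.** *Given $r$, there is $\varepsilon_0>0$ with the following property. For each $p\in\mathcal P$ with $\tau$ real there are a vector $u\in W_s$, an invertible matrix $U\in W_s$, a constant vector $\ell$ and a constant matrix $L$ such that*

$$
Du=X(u)-\ell-L(u-z_0),\qquad DU=(X_z(u)-L)U-UA. \tag{5}
$$

*The quadruple $Z=(u,U,\ell,L)$ is $C^r$ in $p$, holomorphic in the parameters other than $\tau$, and real for real $p$. The functions $u-z_0,U,\ell,L$ are $2\pi$-periodic in $x_0$. At $\varepsilon=0$, $Z$ equals*

$$Z_0=\big(z_0,\ I,\ X^0(z_0),\ X^0_z(z_0)-A\big).$$

### 3.2. One step

For an approximate solution $Z$ define the errors

$$
E=Du-X(u)+\ell+L(u-z_0),\qquad \mathcal E=DU-(X_z(u)-L)U+UA.
$$

Put $M=r+34$. Let $\gamma>0$ be small, $\eta=\gamma^M$, $s\le t\le2s$ and $|\operatorname{Im}\tau|<\gamma/2$. Assume that

$$
\|u-z_0\|_t,\ \|U-I\|_t\le\delta,\qquad \|E\|_t,\ \|\mathcal E\|_t\le\eta, \tag{6}
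$$

where $\delta\le\rho$ will be fixed below. The constants $C$ do not depend on $\gamma$, $t$, $\delta$ or $p$.

We look for a better approximation

$$Z^+=(u+Uv,\ U+UV,\ \ell+\hat\ell,\ L+\hat L).$$

Write $X,X_z,X_{zz}$ for values at $u$, and $X^+,X_z^+$ for values at $u+Uv$. Substituting $DU=\mathcal E+(X_z-L)U-UA$, we find that the new errors are exactly

$$
\begin{aligned}
E^+&=U\big[(D-A)v+g\big]+\big\{\mathcal Ev+\hat LUv-(X^+-X-X_zUv)\big\},\\
\mathcal E^+&=U\big[(D-\operatorname{ad}_A)V+\mathcal G\big]\\
&\qquad+\big\{\mathcal EV+(\hat L-X_z^++X_z)UV-(X_z^+-X_z-X_{zz}(Uv,\cdot))U\big\},
\end{aligned}\tag{7}
$$

where

$$
g=U^{-1}\big(E+\hat\ell+\hat L(u-z_0)\big),\qquad
\mathcal G=U^{-1}\big(\mathcal E+(\hat L-X_{zz}(Uv,\cdot))U\big).
$$

Let $R$ and $\mathcal R$ be the Fourier multipliers equal to $(i\omega\cdot\nu-A)^{-1}$ and $(i\omega\cdot\nu-\operatorname{ad}_A)^{-1}$ on the modes with $|\omega\cdot\nu|\ge\gamma$, and to zero on the other modes. By (4) their norms on $W_t$ are at most $C\gamma^{-4}$. By (3) and (4), the norm of $R:W_s\to W_0$ is at most $C$. Set

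$$v=-Rg,\qquad V=-\mathcal R\mathcal G.$$

Then $g,v,\mathcal G,V$ are affine functions of $\kappa=(\hat\ell,\hat L)\in\mathbb C^6$.

**Choice of $\kappa$.** By (6), $\|g-\hat\ell\|_t\le C(\eta+\delta|\kappa|)$. Since $R$ annihilates constants, a bound of the same form holds for $\|v\|_0$, and hence for $\|\mathcal G-\hat L\|_0$. So the affine map $\kappa\mapsto(\langle g\rangle,\langle\mathcal G\rangle)$ differs from the identity by at most $C(\eta+\delta|\kappa|)$. Fix $\delta$ so that $C\delta\le\frac12$. Then this map has a unique zero, which we take as $\kappa$. We obtain in turn

$$
|\kappa|+\|g\|_t\le C\eta,\qquad \|v\|_t+\|\mathcal G\|_t\le C\gamma^{-4}\eta,\qquad \|V\|_t\le C\gamma^{-8}\eta.
$$

**The new errors.** By Taylor's formula, the terms in braces in (7) have $W_t$-norm at most $C\gamma^{-16}\eta^2$. The square brackets are the parts of $g$ and $\mathcal G$ on the modes with $0<|\omega\cdot\nu|<\gamma$. Put

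$$
K(\gamma)=\min\{|\nu|:0<|\omega\cdot\nu|<\gamma\},\qquad \sigma(\gamma)=\frac{M\log(1/\gamma)}{K(\gamma)}.
$$

(If there are no such modes, the brackets vanish and we take $K=\infty$, $\sigma=0$.) Passing from $W_t$ to $W_{t-\sigma}$ gains a factor $e^{-\sigma K}=\eta$ on these modes. Thus, if $\gamma$ is small and $\sigma=\sigma(\gamma)\le t$,

$$
\|Z^+-Z\|_t\le C\gamma^{M-8},\qquad \|E^+\|_{t-\sigma},\ \|\mathcal E^+\|_{t-\sigma}\le C\gamma^{2M-16}\le\gamma^{3M/2}. \tag{8}
$$

### 3.3. Convergence

Let $\gamma_{n+1}=\gamma_n^{3/2}$, with $\gamma_0$ small. Fix $j$ and consider those $n$ for which $2^{j-1}<K(\gamma_n)\le2^j$. For them $\alpha_j<\gamma_n$. So the numbers $\log(1/\gamma_n)$ are terms of a geometric progression of ratio $3/2$, all less than $\log(1/\alpha_j)$, and their sum is at most $3\log(1/\alpha_j)$. Therefore

$$
\sum_{n\ge0}\sigma(\gamma_n)\le6M\sum_{j:\,2^j\ge K(\gamma_0)}2^{-j}\log\frac1{\alpha_j}.
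$$

This is a tail of the Bryuno series, and $K(\gamma_0)\to\infty$ as $\gamma_0\to0$. Fix $\gamma_0$ so small that (8) holds for $\gamma\le\gamma_0$, that $\sum\sigma(\gamma_n)\le s$, and that $C\sum\gamma_n^{M-8}\le\delta$.

The errors of $Z_0$ are $O(\varepsilon)$ in $W_{2s}$. Choose $\varepsilon_0$ so that they are at most $\gamma_0^M$. By (8), the step can be repeated indefinitely. It gives $Z_n$ satisfying (6) with $\gamma=\gamma_n$ and $t=2s-\sum_{j<n}\sigma(\gamma_j)\ge s$.

The increment $Z_{n+1}-Z_n$ is holomorphic on $\mathcal P\cap\{|\operatorname{Im}\tau|<\gamma_n/2\}$, and its $W_s$-norm there is at most $C\gamma_n^{M-8}$. By Cauchy's estimates, its $p$-derivatives of order at most $r$ are $O(\gamma_n^{M-8-r})$ at real $\tau$, locally uniformly. These bounds are summable. So $Z_n$ converges to a solution of (5) with the stated regularity.

Each step preserves reality and periodicity. At $\varepsilon=0$ all errors, and hence all corrections, vanish. This proves the Proposition. ∎

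## 4. Proof of Theorem C

From now on all parameters are real, and $\varepsilon_0$ is decreased when necessary. Write

$$u=\binom{u_1}{u_2},\qquad e_2=\binom01,\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

### 4.1. Reducing the counterterm to a line

Given $(c,\varepsilon)$, we determine $(x_0,y_0,a,b,\tau)$ from the five equations

$$
\langle u_1\rangle-c=0,\quad \ell_1=0,\quad L_{11}=0,\quad L_{12}=0,\quad \operatorname{tr}L=0. \tag{9}
$$

At $\varepsilon=0$ their left sides are

$$x_0-c,\qquad \omega_0(y_0),\qquad -a,\qquad \omega_0'(y_0)-b,\qquad -\tau.$$

These vanish at $(c,0,0,1,0)$, with invertible Jacobian. The implicit function theorem gives a $C^r$ solution for small $\varepsilon$, uniformly in $c$ by periodicity.

All our objects are now functions of $(c,\varepsilon)$. We have $\ell=\ell_2e_2$ and $L=\mu N$, where $\mu=L_{21}$.

### 4.2. The function $\lambda$ and its derivative

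The row vector $\psi=(-q,1)$ satisfies $\psi A=0$. Define

$$
\phi=\psi U^{-1}e_2,\qquad m=\frac{\langle\phi u_1\rangle}{\langle\phi\rangle},\qquad \lambda=\ell_2+\mu(m-x_0).
$$

The functions $u-(c,0)$, $U-I$, $\phi-1$, $m-c$, $\lambda$ and $\mu$ are $C^r$, periodic in $c$, and zero at $\varepsilon=0$. So they and their first $c$-derivatives are $O(\varepsilon)$. Equations (5) become

$$
Du=X(u)-\big[\lambda+\mu(u_1-m)\big]e_2, \tag{10}
$$

$$
\big(D-X_z(u)+\mu N\big)(Uw)=U(D-A)w\quad\text{for every smooth }w. \tag{11}
$$

Differentiating (10) with respect to $c$ and using (11), we get

$$
U(D-A)(U^{-1}u')=-\big[\lambda'-\mu m'+\mu'(u_1-m)\big]e_2.
$$

Multiply on the left by $\psi U^{-1}$ and take the mean. The left side gives zero because $\psi A=0$. The term with $\mu'$ gives zero by the definition of $m$. Hence

$$
\boxed{\lambda'=\mu\,m'},\qquad m'=1+O(\varepsilon). \tag{12}
$$

In particular $\mathcal S=\{\lambda=0,\ \mu\ge0\}$.

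### 4.3. Proof of (a)

Let $\lambda=0$. If $\mu=0$, then $z=u$ is a response solution by (10).

Suppose that $\mu>0$, and look for a solution $z=u+\mu Uw$. By (10), (11) and Taylor's formula, $Dz=X(z)$ is equivalent to

$$
(D-A)w=h+\mu\big(U^{-1}NUw+Q(w)\big), \tag{13}
$$

where

$$
h=(u_1-m)U^{-1}e_2,\qquad Q(w)=U^{-1}\int_0^1(1-t)\,X_{zz}(u+t\mu Uw)(Uw,Uw)\,dt.
$$

We have $\|h\|_s=O(\varepsilon)$. The definition of $m$ says that $\psi\langle h\rangle=0$, that is, $\langle h\rangle=\langle h_1\rangle Ae_2/b$. So the equation $(D-A)w_0=h$ has the solution

$$
w_0=-\frac{\langle h_1\rangle}{b}e_2+\sum_{\nu\ne0}(i\omega\cdot\nu-A)^{-1}h_\nu e^{i\nu\cdot\theta},
$$

where $h_1$ is the first component of $h$. By (3) and (4), the series converges in $W_{s/2}$ uniformly in $(c,\varepsilon)$, and $\|w_0\|_{s/2}=O(\varepsilon)$.

Now we use the sign of $\mu$. For all real $\xi$, including $\xi=0$,

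$$
|\det(i\xi-A-\mu N)|=|\xi^2+b\mu+i\tau\xi|\ge\xi^2+\mu/2.
$$

It follows that

$$
\big|\mu(i\xi-A-\mu N)^{-1}\big|\le\frac{C\mu(1+|\xi|)}{\xi^2+\mu/2}\le C'.
$$

Thus $T=\mu(D-A-\mu N)^{-1}$ is bounded on $W_{s/2}$, uniformly in $0<\mu\le1$. Subtracting $(D-A)w_0+\mu N(w-w_0)$ from both sides of (13), we can rewrite it as

$$
w=w_0+T\big(Nw_0+(U^{-1}NU-N)w+Q(w)\big). \tag{14}
$$

On a ball $\|w\|_{s/2}\le\delta_1$, the right side has Lipschitz constant at most $C(|\varepsilon|+\delta_1)$. Its value at $w=0$ is $O(\varepsilon)$. For a fixed small $\delta_1$ and small $\varepsilon$, it is therefore a contraction of the ball into itself, and it preserves real functions. Its fixed point gives a response solution with

$$
\|z-u\|_{s/2}\le C\mu|\varepsilon|. \tag{15}
$$

Where $\mu>0$, the contraction depends continuously on $(c,\varepsilon)$, and so does $z$. At points of $\mathcal S$ with $\mu=0$, continuity follows from (15). This proves (a).

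### 4.4. Proof of (b)

We know that $\lambda=O(\varepsilon)$. Suppose that $\lambda=O(\varepsilon^j)$ for all $c$, where $1\le j\le k$. Then the $\varepsilon$-derivatives of $\lambda$ of order less than $j$ vanish identically at $\varepsilon=0$. As $\lambda\in C^{j+1}$, this gives $\lambda'=O(\varepsilon^j)$.

By (12), $\mu=O(\varepsilon^j)$, so $\mu(u_1-m)=O(\varepsilon^{j+1})$. Equations (9) and (10) now give

$$
Du=X(u)-\lambda e_2+O(\varepsilon^{j+1}),\qquad\langle u_1\rangle=c.
$$

So the Taylor coefficients of $(u,\lambda)$ in $\varepsilon$ solve (2) through order $j$. By uniqueness of these coefficients,

$$\lambda=\varepsilon^j\Gamma_j(c)+O(\varepsilon^{j+1}).$$

If $j<k$, then $\Gamma_j\equiv0$ and the induction continues. At $j=k$ we obtain (b).

### 4.5. Proof of (c)

Let $X=(H_y,-H_x)$, with $H$ periodic in $x$. Then $\operatorname{tr}X_z=0$, so (5) and (9) give

$$
D\log\det U=\operatorname{tr}X_z(u)-\operatorname{tr}L-\tau=-\tau.
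$$

Taking the mean shows that $\tau=0$. The other four parameters therefore solve the first four equations of (9) with $\tau=0$. These equations are analytic and have invertible Jacobian. Hence $u,U,m,\mu,\lambda$ are analytic in $(c,\varepsilon)$, and §4.4 applies to every $k$. If $\lambda\equiv0$, then $\mu\equiv0$ by (12), and the solution in (a) is the analytic function $u$.

Finally, consider the action $S=\langle u_2Du_1-H(\theta,u)\rangle$, which is periodic in $c$. Integrating by parts in $\theta$ and then using (10), we find

$$
S'=\big\langle u_2'(Du_1-H_y)-u_1'(Du_2+H_x)\big\rangle=\big\langle u_1'\,[\lambda+\mu(u_1-m)]\big\rangle.
$$

Since $\langle u_1'\rangle=1$, identity (12) turns this into

$$
S'=\lambda+\lambda'\chi,\qquad \chi=\frac{\langle u_1'(u_1-m)\rangle}{m'}.
$$

The function $\chi$ is analytic, periodic in $c$, and zero at $\varepsilon=0$. Integrating over a period gives

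$$\int_0^{2\pi}\lambda\,(1-\chi')\,dc=0.$$

So $J=1-\chi'=1+O(\varepsilon)$ is the required weight. This completes the proof of Theorem C, and with it the proofs of Theorems A and B. ∎

## References

[BK] E. Brieskorn and H. Knörrer, *Plane Algebraic Curves*, Birkhäuser, 1986.

[Ch] C.-Q. Cheng, Birkhoff–Kolmogorov–Arnold–Moser tori in convex Hamiltonian systems, *Comm. Math. Phys.* 177 (1996), 529–559.

[CLW] H. Cheng, R. de la Llave and F. Wang, Response solutions to the quasi-periodically forced systems with degenerate equilibrium: a simple proof of a result of W. Si and J. Si and extensions, arXiv:1909.09915.

[CFG] L. Corsi, R. Feola and G. Gentile, Lower-dimensional invariant tori for perturbations of a class of non-convex Hamiltonian functions, arXiv:1209.2893.

[CG] L. Corsi and G. Gentile, Resonant motions in the presence of degeneracies for quasi-periodically perturbed systems, arXiv:1202.4264; *Ergodic Theory Dynam. Systems* 35 (2015). Section and theorem numbers refer to the arXiv version.

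[CG2] L. Corsi and G. Gentile, Oscillator synchronisation under arbitrary quasi-periodic forcing, *Comm. Math. Phys.* 316 (2012), 489–529.

[DO] A. Delshams and R. Ortega, A method of reduction for invariant curves of quasiperiodically forced maps, arXiv:2603.26912.

[HL] À. Haro and R. de la Llave, A parameterization method for the computation of invariant tori and their whiskers in quasi-periodic maps: numerical algorithms, *Discrete Contin. Dyn. Syst. Ser. B* 6 (2006).

[Ma] J. E. Massetti, Normal forms for perturbations of systems possessing a Diophantine invariant torus, arXiv:1511.02733.

[Mo] J. Moser, Convergent series expansions for quasi-periodic motions, *Math. Ann.* 169 (1967), 136–176.

[PK] P. Plotnikov and I. Kuznetsov, Kolmogorov's theorem for low-dimensional invariant tori of Hamiltonian systems, arXiv:1506.00383.

[Pö] J. Pöschel, KAM à la R, *Regul. Chaotic Dyn.* 16 (2011), 17–23.

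[XY] J. Xu and J. You, Persistence of hyperbolic-type degenerate lower-dimensional invariant tori with prescribed frequencies in Hamiltonian systems, *Regul. Chaotic Dyn.* 25 (2020), 616–650.
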